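\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\newcommand{\oscH}{\osc(H)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Alexandrov's theorem and the Cheeger constant]{A sharp quantitative Alexandrov theorem in terms of the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
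\keywords{Soap Bubble Theorem, stability, Cheeger constant, mean curvature, flux.}

\begin{document}

\begin{abstract}
Let $S$ be a connected closed $C^2$ hypersurface embedded in $\RR^{n+1}$, let $\oscH$ be the oscillation of its mean curvature, and let $h(S)$ be the Cheeger constant of its induced metric. We show that the domain bounded by $S$ lies between two concentric balls whose radii satisfy $(r_e-r_i)/r_e\le C(n)\oscH/h(S)$. No bound on the curvature, the area or the diameter is assumed. Ellipsoids, thin tori and dumbbells all attain the inequality up to the constant.

As a consequence, we find the optimal dependence of the constants in the stability theorem of Ciraolo and Vezzoni on the area $|S|$ and on the touching ball radius $\rho$. The pinching threshold is of order $\rho^{n-1}/|S|$, and below it the stability constant does not depend on $\rho$.
\end{abstract}

\maketitle
\tableofcontents

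\section{Introduction}

Alexandrov's \emph{Soap Bubble Theorem} \cite{Al} is the basic rigidity result for the mean curvature:
\begin{center}
\emph{A connected closed hypersurface embedded in $\RR^{n+1}$}

\emph{whose mean curvature is constant is a round sphere.}
\end{center}
Alexandrov proved it by moving planes, and proofs by integral identities were later found by Reilly \cite{Re} and Ros \cite{Ro}. This paper concerns hypersurfaces whose mean curvature is only nearly constant.

Let $S$ be a connected closed $C^2$ hypersurface embedded in $\RR^{n+1}$, let $\Om$ be the bounded domain it encloses, and let $|S|$ be its area. The mean curvature is normalized so that $H=1$ on the unit sphere, and
$$
\oscH=\max_S H-\min_S H .
$$
For $n\ge2$ a small oscillation does not force $S$ to be nearly round. One can join two unit spheres by a small neck, or take a tube of radius one around a long circle. Ciraolo and Vezzoni \cite[Theorem 1.1]{CV} excluded both examples by assuming a two-sided touching ball condition of radius $\rho$ and a bound on the area. They proved that if $\oscH\le\ep(n,\rho,|S|)$, then $S$ lies in an annulus whose radii satisfy
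\begin{equation}\label{CV}
r_e-r_i\le C(n,\rho,|S|)\oscH .
\end{equation}

The two examples have a common feature: each can be cut in half along a set that is small compared with its area. This is measured by the \emph{Cheeger constant} \cite{Ch}
$$
h(S)=\inf\Big\{\frac{\Per(E)}{|E|}:\ E\subset S,\ 0<|E|\le\frac{|S|}2\Big\},
$$
where $\Per(E)$ is the $(n-1)$-dimensional perimeter of $E$ in $S$. It depends only on the induced metric, and it scales like a curvature. Our main result says that a small Cheeger constant is the only obstruction to stability.

\begin{theorem}\label{main}
For every $n\ge1$ there are constants $C,\ep>0$, depending only on $n$, with the following property. If $S=\partial\Om$ is a connected closed $C^2$ hypersurface embedded in $\RR^{n+1}$, then there are concentric balls $B_{r_i}\subset\Om\subset B_{r_e}$ such that
\begin{equation}\label{main ineq}
\frac{r_e-r_i}{r_e}\le C\,\frac{\oscH}{h(S)} .
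\end{equation}
If moreover
\begin{equation}\label{pinching}
\oscH\le\ep\,h(S),
\end{equation}
then $H>0$ and, with $r=1/\min_SH$ and up to a translation,
\begin{equation}\label{graph}
S=\{r(1+\Psi(\omega))\,\omega:\ \omega\in\Sbb^n\},\qquad \|\Psi\|_{C^1(\Sbb^n)}\le C\,r\oscH\le\tfrac12 .
\end{equation}
\end{theorem}

Estimate \eqref{CV} has been developed in several directions. A linear $C^1$ estimate, for more general curvature functions, is in \cite{CRV}. Magnanini and Poggesi \cite{MP1,MP2} and Gon\c calves da Silva and Poggesi \cite{GP1,GP2} treated integral deviations of $H$, with constants depending on the diameter and on the regularity of $S$. Krummel and Maggi \cite{KM} obtained a linear estimate with no quantitative regularity, when the normalized area stays below that of two spheres. Other sharp estimates assume a similar area bound in $\RR^3$ \cite{JMOS,BZ}, or that the excess with respect to a sphere is already small \cite{FZ}. Under a general bound on the size of $S$, the papers \cite{CM,DMMN,JN,Po} prove closeness to a union of balls. Theorem \ref{main} deals only with the uniform oscillation, but it has no a priori assumption, and the geometry of $S$ enters through one intrinsic number, with the optimal power.

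In particular, if a closed connected Riemannian $n$-manifold $M$ is not diffeomorphic to $\Sbb^n$, then every isometric $C^2$ embedding of $M$ in $\RR^{n+1}$ has $\oscH>\ep\,h(M)$. In the setting of \cite{CV} we obtain the following pinching result.

\begin{corollary}\label{main2}
There are $C,\ep'>0$, depending only on $n$, with the following property. Let $S$ be as in Theorem \ref{main}, and assume that its principal curvatures are at most $1/\rho$, as is the case under an interior touching ball condition of radius $\rho$. If
\begin{equation}\label{pinching2}
\oscH\le\ep'\,\frac{\rho^{n-1}}{|S|},
\end{equation}
then \eqref{graph} holds. Thus $S$ is diffeomorphic to a sphere, and there are concentric balls $B_{r_i}\subset\Om\subset B_{r_e}$ with
\begin{equation}\label{radii2}
r_e-r_i\le C\,|S|^{2/n}\oscH .
\end{equation}
\end{corollary}

For $n\ge2$ the thresholds \eqref{pinching} and \eqref{pinching2} and the estimates \eqref{main ineq} and \eqref{radii2} are optimal up to dimensional constants. Moreover, $h(S)$ cannot be replaced by the square root of the first eigenvalue of $S$; see Remark \ref{examples}. We do not compute the dimensional constants, since some steps use compactness.

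We now describe the proof. Suppose that $1\le H\le1+\de$. By Reilly's identity, outside a set of area $O(\de\int_S|x|)$ the hypersurface looks like a packing of unit spheres joined by necks. This use of the torsion function follows \cite{Ro,CM,MP1,DMMN}, and we localize it because the number of spheres is not bounded. Each neck carries a flux, as in the balancing formulas of \cite{KKS,Ka}, and the sum of the fluxes is again $O(\de\int_S|x|)$. We then test the Cheeger constant with a map that sends each sphere to its center, and conclude that there is only one sphere. The final linear estimate is the one of \cite{KM}.

The main difficulty is to define this map inside the necks, where nothing is known about curvature or topology. We show that \emph{a neck can be cut at a cost bounded by its flux} (Proposition \ref{neck}). A neck is close to a plane of multiplicity two. Allard's theorem does not apply to it, and the theory of \cite{BMW} makes a structural assumption that rules necks out. We use instead the idea, familiar from Almgren's regularity theory, that the average of the sheets is closer to being harmonic than each sheet is.

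Section \ref{sec prelim} collects known tools and the local compactness statement. Section \ref{sec tech} contains the estimate for necks. Theorem \ref{main} is proved in Section \ref{sec main}. Corollary \ref{main2} and the examples are in Section \ref{sec cor}.

\section{Notation and preliminary results}\label{sec prelim}

We write $B_r(x)$ for balls in $\RR^{n+1}$ and $D_r(y)$ for balls in $\RR^n$, omitting the center when it is the origin, and we set $\omega_n=|D_1|$. For a set, $|\cdot|$ is its volume or its $n$-dimensional area, according to the context. The outer unit normal of $\Om$ is $\nu$. The letters $C,c$ denote positive constants depending only on $n$. We put
$$
a(q)=\frac{q}{\sqrt{1+|q|^2}},\qquad q\in\RR^n .
$$
Where $S$ is the graph of $f$ and $\Om$ lies above it, $\diver a(\nabla f)=nH$.

The coarea formula gives $h(S)\min_{t\in\RR}\int_S|f-t|\le\int_S|\nabla f|$ for Lipschitz functions $f$. Hence every Lipschitz map $\Phi\colon S\to\RR^{n+1}$ satisfies
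\begin{equation}\label{poincare}
h(S)\min_{x_0\in\RR^{n+1}}\int_S|\Phi-x_0|\le(n+1)\int_S|\nabla\Phi| ,
\end{equation}
where $|\nabla\Phi|$ is the operator norm.

\subsection{First variation}
For every $C^1$ vector field $X$,
\begin{equation}\label{first var}
\int_S\diver_SX=n\int_SH\,X\cdot\nu .
\end{equation}
The choice $X=x$ gives Minkowski's identity $|S|=\int_SH\,x\cdot\nu$. We use the following standard facts \cite{All,Si} about properly embedded $C^2$ hypersurfaces $\Sigma,\Sigma_k$ of an open set $U$.

\emph{Monotonicity.} If $|H|\le\Lambda$, then $e^{n\Lambda r}r^{-n}|\Sigma\cap B_r(x)|$ is nondecreasing as long as $B_r(x)\subset U$. A stationary integral varifold has mass at least $\omega_nr^n$ in each such ball centered on its support.

\emph{Allard's compactness theorem.} If the areas of the $\Sigma_k$ are locally bounded and their mean curvatures tend uniformly to zero, then a subsequence converges to a stationary integral varifold.

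\emph{Allard's regularity theorem.} Suppose that the mean curvatures of the $\Sigma_k$ are uniformly bounded, and that their area measures converge to the area measure of a smooth properly embedded hypersurface $M$. Then, on compact subsets of $U$, the $\Sigma_k$ are eventually graphs over $M$ and converge to $M$ in $C^1$.

\subsection{The torsion function}
Let $u$ solve $\Delta u=n+1$ in $\Om$ with $u=0$ on $S$, and extend it by zero. Then $u\in C^1(\overline\Om)\cap W^{2,2}(\Om)$, and $u<0$ in $\Om$. Using the Hilbert--Schmidt norm, define the measure
$$
\mm(A)=\frac1n\int_{A\cap\Om}|D^2u-\Id|^2+\int_{A\cap S}(u_\nu-1)^2 .
$$

\begin{lemma}\label{torsion}
If $H\ge1$, then $|u|\le2$, $|\nabla u|\le2$, and
\begin{align}
\mm(\RR^{n+1})&\le\int_S(H-1)\,x\cdot\nu,\label{total m}\\
|S\cap B_r(x)|&\le C(1+r)^{n+1}+\mm(B_r(x))\qquad\text{for every ball }B_r(x).\label{local area}
\end{align}
\end{lemma}

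\begin{proof}
Since $H\ge1$, the distance $d$ from $S$ satisfies $d\le1$ in $\Om$, and $\Delta d\le-n$ there in the sense of distributions. By comparison $-2d\le u\le0$, so $0\le u_\nu\le2$. The derivatives of $u$ are harmonic, hence $|\nabla u|\le2$.

Let $V=(n+1)|\Om|=\int_Su_\nu=\int_Sx\cdot\nu$. Reilly's identity \cite{Re} (see \cite[Theorem 3.1.1.1]{Gr} for $C^2$ domains) states that $\int_\Om\big((\Delta u)^2-|D^2u|^2\big)=n\int_SHu_\nu^2$. Therefore
$$
\frac1n\int_\Om|D^2u-\Id|^2=V-\int_SHu_\nu^2\le V-\int_Su_\nu^2 .
$$
It follows that $\mm(\RR^{n+1})\le|S|-V$, which is \eqref{total m} by Minkowski's identity. Finally, \eqref{local area} follows from $1\le2u_\nu+(u_\nu-1)^2$ and from the identity $\int_S\varphi u_\nu=\int_\Om((n+1)\varphi+\nabla u\cdot\nabla\varphi)$, applied to a cut-off function $\varphi$.
\end{proof}

We call \emph{centers} of $S$ the critical points of $u$ at which $u<-1/4$. The next lemma is a local form of the compactness theorems of \cite{CM,DMMN}.

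\begin{lemma}\label{compactness}
Let $S_k=\partial\Om_k$ satisfy $1\le H\le2$, and assume that $\mm_k(B_R)\to0$ for every $R$. There is a possibly empty family of disjoint unit balls $B_1(z)$, $z\in Z$, such that, along a subsequence:
\begin{itemize}
\item[(i)] $S_k\to\bigcup_z\partial B_1(z)$ as area measures, locally in the Hausdorff sense, and locally in $C^1$ away from the points where two spheres touch;
\item[(ii)] compact subsets of $\bigcup_zB_1(z)$ eventually lie in $\Om_k$, and compact sets disjoint from $\bigcup_z\overline B_1(z)$ are eventually disjoint from $\overline\Om_k$;
\item[(iii)] the centers of $S_k$ accumulate only on $Z$, and for each $z\in Z$ there is eventually exactly one of them in $B_{1/2}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{torsion} we may assume that $u_k\to u$ locally uniformly. On $\{u<0\}$ the convergence is smooth and $D^2u=\Id$. Thus each component of $\{u<0\}$ is a ball $B_{r_z}(z)$, on which $u=(|x-z|^2-r_z^2)/2$. For $0\le\varphi\in C^1_c(\RR^{n+1})$ we have
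$$
\int\varphi|\nabla u_k|^2=-\int u_k\nabla u_k\cdot\nabla\varphi-(n+1)\int\varphi u_k .
$$
Summing over the balls gives the same identity for $u$. Hence $\nabla u_k\to\nabla u$ in $L^2_{loc}$. For $j=2$ and $j=4$, the divergence theorem applied to $\varphi|\nabla u_k|^j\nabla u_k$ gives
\begin{align*}
\int_{S_k}\varphi\,(\partial_\nu u_k)^{j+1}&=\int|\nabla u_k|^j\big(\nabla\varphi\cdot\nabla u_k+(n+1+j)\varphi\big)+o(1)\\
&\longrightarrow\sum_zr_z^{j+1}\int_{\partial B_{r_z}(z)}\varphi .
\end{align*}
By \eqref{local area} and the assumption on $\mm_k$, the left-hand side is $\int_{S_k}\varphi+o(1)$. The two values of $j$ therefore give the same limit measure. Distinct spheres share at most one point, so every $r_z$ equals $1$.

Monotonicity and Allard's regularity theorem now give (i). Statement (iii) and the first half of (ii) follow from the smooth convergence on $\{u<0\}$. A closed ball disjoint from all the $\overline B_1(z)$ eventually misses $S_k$. For large $k$ it cannot lie in $\Om_k$, since $u_k\to0$ on it while $\Delta u_k=n+1$ in $\Om_k$.
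\end{proof}

\section{Technical lemmas}\label{sec tech}

In this section $n\ge2$, points of $\RR^{n+1}$ are written $(y,t)\in\RR^n\times\RR$, and $Q=D_2\times(-2,2)$. We say that $\Sigma=S\cap Q$ is an \emph{$\eta$-neck}, with parameter $\Lambda\in[0,\eta]$, if:
\begin{itemize}
\item[(N1)] $\Lambda\le H\le2\Lambda$ on $\Sigma$, and $Q\cap\{|t|>\eta\}\subset\Om$;
\item[(N2)] $|\Sigma\cap B_r(P)|\le(2+\eta)\omega_nr^n$ for all $P\in Q$ and $r>0$;
\item[(N3)] over $D_2\setminus\overline D_\eta$, the set $\Sigma$ is the union of the graphs of two functions $v_+>v_-$ with $|\nabla v_\pm|\le\eta$.
\end{itemize}
Fix $\phi\in C_c^\infty(D_2;[0,1])$ with $\phi=1$ on $D_1$. The \emph{flux} of the neck is
\begin{equation}\label{flux}
F=-\int_{D_2\setminus D_1}\big(a(\nabla v_+)-a(\nabla v_-)\big)\cdot\nabla\phi-2n\Lambda\int_{D_2}\phi .
\end{equation}
The lemmas of this section lead to the following estimate.

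\begin{proposition}\label{neck}
There is $\eta=\eta(n)>0$ such that every $\eta$-neck has $F\ge0$ and carries a locally Lipschitz function $\xi\colon\Sigma\to[-1,1]$ with
$$
\xi=\pm1\ \text{ on the graph of $v_\pm$ over }D_2\setminus D_1,\qquad\int_\Sigma|\nabla\xi|\le C\,F .
$$
\end{proposition}

The proof uses small constants $\lambda,\ell,\sigma,\kappa,c_0,\eta$, chosen in this order. Each depends only on $n$ and on the preceding ones, and $\eta\le\sigma\le\ell^2$. In the lemmas below, $C$ and $c$ do not depend on any of them.

Define the upper and lower $\ell$-Lipschitz envelopes of $\Sigma$ by
$$
f_+(x)=\sup_{(y,t)\in\Sigma}\big(t-\ell|x-y|\big),\qquad f_-(x)=\inf_{(y,t)\in\Sigma}\big(t+\ell|x-y|\big),\qquad x\in\RR^n .
$$
Let $\Gamma_\pm$ be their graphs, and let $\Sigma_\pm=\Sigma\cap\Gamma_\pm$. The set $\Sigma$ lies below $\Gamma_+$ and above $\Gamma_-$. By (N1) and (N3), for $x\in D_2$ both extrema are attained and $|f_\pm(x)|\le2\eta$. Moreover $f_\pm(x)=v_\pm(x)$ when $4\eta/\ell<|x|<2$.

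If the supremum is attained at a point with $y\ne x$, then $f_+$ grows with slope $\ell$ along the segment from $x$ to $y$. The same argument applies to $-f_-$, so
\begin{equation}\label{eikonal}
|\nabla f_\pm(x)|=\ell\quad\text{for a.e. }x\in D_2\text{ such that }(x,f_\pm(x))\notin\Sigma .
\end{equation}
The sets $\Sigma_+$ and $\Sigma_-$ are disjoint. Indeed, at a common point the tangent plane would not be vertical, and $\Om$ would lie both above and below $\Sigma$.

Let $K$ be the set of points of $D_2$ that have no neighborhood over which $\Sigma=\Gamma_+\cup\Gamma_-$. It is a compact subset of $\overline D_{4\eta/\ell}$. For $A\subset D_2$, let $\zeta(A)$ be the sum of the areas of the parts of
$$
\Sigma\setminus(\Sigma_+\cup\Sigma_-),\qquad\Gamma_+\setminus\Sigma_+,\qquad\Gamma_-\setminus\Sigma_-
$$
that lie over $A$. We regard $\zeta$ as a measure on $\RR^n$, concentrated on $K$.

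\begin{lemma}\label{subsolution}
The distributions $\mu_\pm=\pm\diver a(\nabla f_\pm)-n\Lambda$ are nonnegative measures in $D_2$. Their sum $\mu$ satisfies $\mu(D_1)\le F\le C\eta$.
\end{lemma}

\begin{proof}
Let a $C^2$ function $\varphi$ touch $f_+$ from above at $x$, and let $(y,t)\in\Sigma$ attain the supremum at $x$. A translate of the graph of $\varphi$ touches $\Sigma$ from above at $(y,t)$. No point of $\Sigma$ lies directly above $(y,t)$, so $\Om$ lies above $\Sigma$ there. Hence $\diver a(\nabla\varphi)(x)\ge n\Lambda$; that is, $f_+$ is a viscosity subsolution.

The sup-convolutions $\sup_y\big(f_+(y)-|x-y|^2/2\tau\big)$ are semiconvex viscosity subsolutions on any given compact subset of $D_2$, for small $\tau$. They satisfy the inequality almost everywhere, and hence in distributions, because the singular parts of their Hessians are nonnegative. As $\tau\to0$, their gradients are bounded by $\ell$ and converge almost everywhere to $\nabla f_+$. Thus $\mu_+\ge0$, and in the same way $\mu_-\ge0$. Finally $F=\int\phi\,d\mu$, and $F\le C\eta$ by (N3).
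\end{proof}

A disc $D_r(x)\subset D_1$ is called \emph{flat with slope $q$} if $|q|\le\ell/2$ and there is an affine function $L$, with $\nabla L=q$, such that
$$
|f_+-L|\le\sigma r\quad\text{and}\quad|f_--L|\le\sigma r\qquad\text{in }D_r(x).
$$

\begin{lemma}\label{flat}
If $D_r(x)$ is flat, then
$$
\zeta(D_{r/4}(x))\le C\sigma r^n,\qquad\zeta(D_{5r}(x))\le Cr^n .
$$
The radii of the flat discs have a positive lower bound, which depends on $\Sigma$.
\end{lemma}

\begin{proof}
Test the inequality $\pm\diver(a(\nabla f_\pm)-a(q))\ge0$ with $\varphi^2(\sigma r\pm(f_\pm-L))$, where $\varphi$ is a cut-off function. This gives
$$
\int_{D_{r/2}(x)}|\nabla f_\pm-q|^2\le C\sigma^2r^n .
$$
By \eqref{eikonal}, the part of $\Gamma_\pm\setminus\Sigma_\pm$ over $D_{r/2}(x)$ has area at most $C\sigma^2\ell^{-2}r^n\le C\sigma r^n$. Let $B$ be the ball of radius $r/2$ centered at $(x,L(x))$. Comparing $\Gamma_\pm$ with the graph of $L$, we obtain
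\begin{equation}\label{two sheets}
|\Sigma_\pm\cap B|\ge\omega_n(r/2)^n-C\sigma r^n .
\end{equation}
Since $\Sigma_+\cap\Sigma_-=\emptyset$, condition (N2) leaves area at most $C\sigma r^n$ for the rest of $\Sigma\cap B$. The part of $\Sigma$ over $D_{r/4}(x)$ lies in $B$, which proves the first inequality.

The second follows from (N2), because the part of $\Sigma$ over $D_{5r}(x)$ lies in the concentric ball of radius $6r$. Finally, \eqref{two sheets} gives $|\Sigma\cap B|\ge\frac32\omega_n(r/2)^n$. This is impossible for small $r$, since $S$ is a compact embedded $C^2$ hypersurface.
\end{proof}

\begin{lemma}\label{persistence}
There is $\vartheta=\vartheta(n)\in(0,1/2)$ for which the following holds when $\sigma$, and then $\kappa$ and $\eta$, are small enough. If $x\in K$, the disc $D_r(x)$ is flat with slope $|q|\le\ell/4$, and $\mu(D_r(x))\le\kappa r^{n-1}$, then $D_{\vartheta r}(x)$ is flat.
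\end{lemma}

\begin{proof}
Fix $\sigma$, and consider counterexamples with $\kappa_k,\eta_k\to0$. Translate and rescale so that $x=0$, $r=1$ and $L_k(0)=0$. Along a subsequence, $L_k\to L$ and $f_{\pm,k}\to\bar f_\pm$ uniformly in $D_1$. The measures $\diver a(\nabla f_{\pm,k})$ tend to zero in total variation on $D_1$. Testing them with $\varphi\,(f_{\pm,k}-\bar f_\pm)$, where $\varphi$ is a cut-off function, shows that the gradients converge in $L^2_{loc}$.

Thus $\bar f_\pm$ are Lipschitz solutions of the minimal surface equation, and interior estimates give
$$
\|\bar f_\pm-L\|_{C^2(D_{1/2})}\le C\sigma .
$$
In particular $|\nabla\bar f_\pm|\le\ell/2$ in $D_{1/2}$. By \eqref{eikonal}, the set of points of $D_{1/2}$ over which $\Gamma_{+,k}$ is not in $\Sigma_k$ has measure tending to zero. At the other points $f_{+,k}\ge f_{-,k}$, so $\bar f_+\ge\bar f_-$ in $D_{1/2}$. By the strong maximum principle there are two cases.

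Suppose that $\bar f_+\equiv\bar f_-$ in $D_{1/2}$, and let $L'$ be their first order Taylor polynomial at $0$. Then $|f_{\pm,k}-L'|\le C\sigma\vartheta^2+o(1)$ in $D_\vartheta$. We fix $\vartheta$ with $C\vartheta\le1/2$. Then $D_\vartheta$ is flat for large $k$, a contradiction.

Suppose that $\bar f_+>\bar f_-$ in $D_{1/2}$. A subsequence of $\Sigma_k$ converges in $D_{1/2}\times\RR$ to a stationary integral varifold, which has multiplicity at least one on both limit graphs. Subtracting these two disjoint minimal graphs leaves a stationary integral varifold. By Lemma \ref{flat} its mass over $D_{1/4}$ is at most $C\sigma$, so by monotonicity it vanishes over $D_{1/8}$.

By Allard's regularity theorem, over $D_{1/10}$ the set $\Sigma_k$ consists of two graphs converging in $C^1$ to those of $\bar f_\pm$. Let $x\in D_{1/20}$, and let the supremum defining $f_{+,k}(x)$ be attained over $y$. Since $f_{+,k}$ has slope $\ell$ between $x$ and $y$, while $|\nabla\bar f_+|\le\ell/2$, we have $|x-y|\to0$ uniformly in $x$. The upper graph has slope less than $\ell$, which then forces $y=x$. The same applies to $f_{-,k}$. Hence $\Sigma_k=\Gamma_{+,k}\cup\Gamma_{-,k}$ over $D_{1/20}$, contradicting $0\in K_k$.
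\end{proof}

Let $x\in K$. The disc $D_{1/2}(x)$ is flat with slope $0$. We apply Lemma \ref{persistence} as many times as possible. By Lemma \ref{flat} the process ends, at a flat disc $D_{\varrho(x)}(x)$. We call $x$ \emph{heavy} if
$$
\mu(D_{\varrho(x)}(x))>\kappa\varrho(x)^{n-1}.
$$
Otherwise the slope of this disc satisfies $|q|>\ell/4$, and we call $x$ \emph{steep}.

By Vitali's lemma there are finitely many heavy points $x_i$ such that the discs $D_{\varrho_i}(x_i)$, $\varrho_i=\varrho(x_i)$, are disjoint and the discs $D_{5\varrho_i}(x_i)$ cover all heavy points. Lemma \ref{subsolution} gives
\begin{equation}\label{packing}
\sum_i\varrho_i^{n-1}\le F/\kappa .
\end{equation}
It remains to locate the steep points. Set
$$
s=n-\frac12,\qquad p=\frac ns\in\Big(1,\frac n{n-1}\Big),\qquad g(y)=\sum_i\Big(\frac{\varrho_i}{\varrho_i+|y-x_i|}\Big)^s .
$$
We first need a linear estimate.

\begin{lemma}\label{linear}
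Let $w$ be a $1$-Lipschitz function on $D_1$, and let $W$ be a vector field with $|W|\le\alpha|\nabla w|$, where $\alpha\le\alpha_0(n)$. Assume that, for some $b\in[0,1]$,
$$
\Big|\int(\nabla w+W)\cdot\nabla\varphi\Big|\le b^p\|\nabla\varphi\|_\infty\qquad\text{for all }\varphi\in C_c^1(D_1).
$$
Put $\beta=\min_{t\in\RR}\|w-t\|_{L^p(D_1)}$. Then
\begin{equation}\label{caccioppoli}
\|\nabla w\|_{L^p(D_{1/2})}\le C(\beta+b).
\end{equation}
Moreover there is an affine function $L$, with $|\nabla L|\le C(\beta+b)$, such that for $0<\lambda\le1/4$
\begin{equation}\label{decay}
\lambda^{-1-n/p}\|w-L\|_{L^p(D_\lambda)}\le C\lambda\beta+C\lambda^{-n-1}(\alpha\beta+b).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\beta=\|w\|_{L^p(D_1)}$. By the Hahn--Banach theorem, $\Delta w=\diver(G-W)$ in $D_1$ for a vector measure $G$ with $|G|(D_1)\le b^p$. We claim that, for every disc $D_r(y)\subset D_1$,
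\begin{equation}\label{local cacc}
\int_{D_{r/2}(y)}|\nabla w|^p\le C\int_{D_r(y)}\big(\alpha^p|\nabla w|^p+r^{-p}|w|^p\big)+C|G|(D_r(y)).
\end{equation}
By scaling we may take the disc to be $D_1$. We may also assume that $m=|G|(D_1)\le1$, since otherwise the claim is trivial.

Extend $W$ and $G$ by zero, let $\mathcal E$ be the fundamental solution of the Laplacian, and write
\begin{equation}\label{split}
w=w_0+w_1+w_2,\qquad w_1=-\diver(\mathcal E*W),\qquad w_2=\diver(\mathcal E*G).
\end{equation}
Then $w_0$ is harmonic in $D_1$, and so $w_2\in W^{1,p}_{loc}(D_1)$. Since $p<n/(n-1)$, we have $\|w_2\|_{L^p(D_1)}\le Cm$. The strong and weak Calder\'on--Zygmund estimates, the latter applied to mollifications of $G$, give
$$
\|w_1\|_{W^{1,p}(D_1)}\le C\|W\|_{L^p},\qquad|D_1\cap\{|\nabla w_2|>t\}|\le Cm/t .
$$
As $p>1$, it follows that $\int_{D_1}\min(1,|\nabla w_2|)^p\le Cm$. Since $|\nabla w|\le1$,
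$$
|\nabla w|\le|\nabla w_0|+|\nabla w_1|+\min(1,|\nabla w_2|),
$$
and the interior estimate for $w_0$ proves \eqref{local cacc}.

Let $J(t)=\int_{D_t}|\nabla w|^p$. For $1/2\le t<t'\le1$, sum \eqref{local cacc} over a covering of $D_t$ with $r=t'-t$ and bounded overlap. For small $\alpha_0$ we get
$$
J(t)\le\tfrac12J(t')+C(t'-t)^{-p}\beta^p+Cb^p .
$$
The usual iteration gives \eqref{caccioppoli}.

Now make the decomposition \eqref{split} in $D_{1/2}$. By \eqref{caccioppoli}, $\|w-w_0\|_{L^p(D_{1/2})}\le C(\alpha\beta+b)$, and so $\|w_0\|_{C^2(D_{1/4})}\le C(\beta+b)$. The first order Taylor polynomial $L$ of $w_0$ at $0$ satisfies \eqref{decay}.
\end{proof}

\begin{lemma}\label{key}
For a suitable choice of the constants, $g>c_0$ on $K$.
\end{lemma}

\begin{proof}
Suppose that $g\le c_0$ at a point of $K$. Translate so that this point is $0$ and $f_+(0)=0$. If $c_0\le11^{-s}$, then
\begin{equation}\label{far}
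|x_i|\ge10\varrho_i\qquad\text{for every }i.
\end{equation}
Thus $0$ is steep. We shall show that $\varrho(0)$ is smaller than every positive number, which is absurd.

\smallskip
\emph{Step 1: the equation for the average.} Rotate the coordinate frame by $O\in SO(n+1)$, where $|O-\Id|\le\ell/10$ in the operator norm. In the new frame $\Gamma_\pm$ are the graphs of $2\ell$-Lipschitz functions $f_\pm^O$, and $\Sigma$ still lies below $\Gamma_+$ and above $\Gamma_-$. The measure $\zeta$ and the set $K$ always refer to the original frame. Since $|f_-(0)|\le2\sigma\varrho(0)$, we have
\begin{equation}\label{height}
|f_\pm^O|\le3\ell r\quad\text{in }D_r,\qquad\text{for }r\ge\varrho(0).
\end{equation}
For $r\le1/4$ set $w^O=(f_+^O+f_-^O)/2$ and
$$
\beta(r,O)=r^{-1-n/p}\min_{t\in\RR}\|w^O-t\|_{L^p(D_r)},\qquad b(r)=\big(r^{-n}\zeta(D_{2r})+\Lambda r\big)^{1/p}.
$$

Let $r\ge\varrho(0)$ and $\varphi\in C^1_c(D_r)$. By \eqref{height}, the parts of $\Sigma$ and $\Gamma_\pm$ over $D_r$ in the new frame lie in $B_{2r}$. Apply \eqref{first var} on $\Sigma$ to the field $\varphi(y)e_{n+1}$ of the new frame. Replacing $\Sigma$ by the two graphs produces an error of at most $\zeta(D_{2r})\|\nabla\varphi\|_\infty$. By (N1) and (N2), the mean curvature term is at most $C\Lambda r^{n+1}\|\nabla\varphi\|_\infty$. Hence
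$$
\Big|\int\big(a(\nabla f^O_+)+a(\nabla f^O_-)\big)\cdot\nabla\varphi\Big|\le Cr^nb(r)^p\|\nabla\varphi\|_\infty .
$$
The map $q\mapsto a(q)-q$ is odd and is $C\ell^2$-Lipschitz on $\{|q|\le2\ell\}$. Therefore
$$
\big|a(\nabla f^O_+)+a(\nabla f^O_-)-2\nabla w^O\big|\le C\ell^2|\nabla w^O| .
$$
So, when $b(r)$ is small, Lemma \ref{linear} applies to $w^O(r\,\cdot)/r$, with $\alpha=C\ell^2$ and with $Cb(r)$ in place of $b$.

In the next two steps we write $\beta=\beta(r,O)$ and $b=b(r)$. We assume that $\beta+b$ is small, depending on $n,\lambda,\ell$, and that
\begin{equation}\tag{$P_r$}
\varrho(x)\le r/8\quad\text{for every steep point }x\in D_{r/8}.
\end{equation}

\smallskip
\emph{Step 2: decay of $b$.} Let $x\in D_{r/8}$ be steep, and let $y(x)$ be the horizontal coordinate of $(x,f_+(x))$ in the new frame. The map $x\mapsto y(x)$ fixes $0$ and distorts distances by a factor of at most $2$. The disc $D_{\varrho(x)/40}(y(x))$ is therefore contained in $D_{r/2}$. On this disc both $f_+^O$ and $f_-^O$ are within $2\sigma\varrho(x)$ of one affine function, whose slope is at least $\ell/8$. Poincar\'e's inequality gives
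$$
\int_{D_{\varrho(x)/40}(y(x))}|\nabla w^O|^p\ge c\,\ell^p\varrho(x)^n .
$$
Consider steep points $x'_j\in D_{r/8}$ for which the discs $D_{\varrho(x_j')/20}(x_j')$ are disjoint. The corresponding discs in the new frame are also disjoint, so \eqref{caccioppoli} gives
\begin{equation}\label{steep sum}
\sum_j\varrho(x_j')^n\le C\ell^{-p}(\beta+b)^pr^n .
\end{equation}
Applied to a single point, this proves $(P_{\lambda r})$. In particular $\varrho(0)\le\lambda r$.

By Vitali's lemma we can choose the $x_j'$ so that the discs $D_{\varrho(x'_j)/4}(x'_j)$ cover the steep points of $D_{r/8}$. By \eqref{far}, the heavy points of $D_{r/8}$ are covered by the discs $D_{5\varrho_i}(x_i)$ with $|x_i|\le r$. Lemma \ref{flat} and \eqref{steep sum} yield
$$
\zeta(D_{r/8})\le C\sigma\ell^{-p}(\beta+b)^pr^n+C\sum_{|x_i|\le r}\varrho_i^n .
$$
For $\lambda\le1/16$ it follows that, with $C_1=C_1(n,\lambda,\ell)$,
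\begin{equation}\label{b decay}
b(\lambda r)\le C_1\sigma^{1/p}(\beta+b)+C_1e(r),\qquad e(r)=\sum_{|x_i|\le r}\Big(\frac{\varrho_i}r\Big)^s+(\Lambda r)^{1/p}.
\end{equation}

\smallskip
\emph{Step 3: decay of $\beta$.} Let $q$ be the gradient of the affine function in Lemma \ref{linear}, so that $|q|\le C(\beta+b)\le\ell$. Rotate the frame $O$ by the angle $\arctan|q|$, so that the graph of $q\cdot y$ becomes horizontal. The new frame $O'$ satisfies $|O'-O|\le|q|$. Assume that $|O'-\Id|\le\ell/10$.

For $y\in D_{\lambda r}$, the point $(y,f_\pm^O(y))$ has new coordinates $(y',t')$ with
$$
t'=\frac{f_\pm^O(y)-q\cdot y}{\sqrt{1+|q|^2}},\qquad|y'-y|\le C\ell|q|\lambda r ,
$$
by \eqref{height} at the scale $\lambda r$. Since $f_\pm^{O'}$ are $2\ell$-Lipschitz,
$$
|w^{O'}(y)-w^O(y)+q\cdot y|\le C\ell^2|q|\lambda r\qquad\text{in }D_{\lambda r}.
$$
Together with \eqref{decay}, this gives $\beta(\lambda r,O')\le C(\lambda+\lambda^{-n-1}\ell^2)\beta+C\lambda^{-n-1}b$. We fix $\lambda$ and then $\ell$ so that, for some $C_2=C_2(n)\ge1$,
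\begin{equation}\label{beta decay}
\beta(\lambda r,O')\le\tfrac14\beta+C_2b .
\end{equation}

\smallskip
\emph{Step 4: iteration.} We require that $4C_1C_2\sigma^{1/p}\le1/4$. Let $r_k=\lambda^k/4$, $O_0=\Id$ and $O_{k+1}=O_k'$, and put $E_k=\beta(r_k,O_k)+4C_2b(r_k)$. As long as Steps 2 and 3 apply, \eqref{b decay} and \eqref{beta decay} give
$$
E_{k+1}\le\tfrac12E_k+4C_1C_2\,e(r_k),\qquad|O_{k+1}-O_k|\le CE_k .
$$
The functions $f_\pm$ oscillate by at most $4\eta$ in the neck. Hence $\beta(r_0,\Id)\le C\eta$, and every steep point has $\varrho\le C\eta/\ell$, which gives $(P_{r_0})$. By (N1) and (N2), the total mass of $\zeta$ is at most $C(\eta/\ell)^n$. Thus $E_0\to0$ as $\eta\to0$. Moreover, by \eqref{far},
$$
\sum_ke(r_k)\le C\sum_i\Big(\frac{\varrho_i}{|x_i|}\Big)^s+C\Lambda^{1/p}\le C(c_0+\eta^{1/p}).
$$
So the partial sums of the $E_k$ are as small as we wish when $c_0$ and $\eta$ are small. By induction, all the assumptions of Steps 2 and 3 hold for every $k$. Then $(P_{r_k})$ gives $\varrho(0)\le r_k$ for every $k$, a contradiction.
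\end{proof}

\begin{proof}[Proof of Proposition \ref{neck}]
All the constants are now fixed in terms of $n$. We have $F\ge0$ by Lemma \ref{subsolution}. Let $\theta=\min\{1,(2-2g/c_0)_+\}$, which vanishes near $K$ by Lemma \ref{key}. Set $\xi(y,t)=\pm\theta(y)$ on $\Sigma_\pm$, and $\xi=0$ on the rest of $\Sigma$. Over $D_2\setminus K$ the set $\Sigma$ is the disjoint union of $\Gamma_+$ and $\Gamma_-$, so $\xi$ is locally Lipschitz.

For $|y|\ge1$, \eqref{packing} gives $g(y)\le2^sF/\kappa$. By Lemma \ref{subsolution} this is at most $c_0/2$ if $\eta$ was taken small enough. Hence $\theta=1$ there. Finally, since $s+1>n$,
$$
\int_\Sigma|\nabla\xi|\le C\int_{\RR^n}|\nabla g|\le C\sum_i\varrho_i^{n-1}\le CF .\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec main}

The left-hand side of \eqref{main ineq} is at most $1$. It is therefore enough to prove \eqref{main ineq} and \eqref{graph} under assumption \eqref{pinching}, with $\ep$ small. We proceed in four steps.
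\begin{itemize}
\item[Step 1.] We normalize $S$ and describe it where the measure $\mm$ is small.
\item[Step 2.] We bound the sum of the fluxes of the necks.
\item[Step 3.] We cut the necks and deduce from \eqref{poincare} that there is one sphere.
\item[Step 4.] We prove the linear estimate.
\end{itemize}

\subsection{Step 1. Normalization and local structure}
Place the origin at a point $x_0$ that minimizes $\int_S|x-x_0|$, and let $\II=\int_S|x|$. By \eqref{poincare} with $\Phi=x$ and by Minkowski's identity,
$$
h(S)\,\II\le(n+1)|S|\le(n+1)\,\II\max_S|H| .
$$
Hence $\oscH\le(n+1)\ep\max_S|H|$. Since $H$ is positive somewhere, it is positive everywhere when $\ep$ is small. Rescale so that $\min_SH=1$, and put $\de=\oscH$. Using also \eqref{total m}, we have
\begin{equation}\label{normalization}
\begin{gathered}
1\le H\le1+\de\le2,\qquad h(S)\le2(n+1),\qquad\de\le C\ep,\\
|S|\le2\II,\qquad\mm(\RR^{n+1})\le\de\II .
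\end{gathered}
\end{equation}
If $n=1$, then $S$ is a convex curve with curvature close to $1$. It is therefore $C^1$-close to a unit circle, and we go directly to Step 4. Until then, assume that $n\ge2$.

Let $\eta$ be given by Proposition \ref{neck}. We choose small constants $r_*$, $\gamma$, $\gamma'$ in this order, depending only on $n$. A \emph{link} is a pair of distinct centers $z_+,z_-$ with $|z_+-z_-|<2+\gamma$. Write $z_\pm=\bar z\pm d\,e$ with $|e|=1$ and $d>0$. We attach to the link the coordinates
$$
x=\bar z+r_*(y+te),\qquad y\in e^\perp\simeq\RR^n,\quad t\in\RR .
$$
The \emph{box} of the link is the set where $(y,t)\in Q$, and its \emph{core} is the set where $|y|,|t|\le1/2$.

\begin{lemma}\label{structure}
There are $R,\tau>0$, depending only on $n$, such that the following hold whenever $\mm(B_R(x))\le\tau$.
\begin{itemize}
\item[(a)] Distinct centers in $B_{10}(x)$ are at distance at least $2-\gamma$.
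\item[(b)] The boxes of the links in $B_{10}(x)$ have disjoint closures. In the coordinates of each of them, $S$ is an $\eta$-neck with parameter $\Lambda=r_*$.
\item[(c)] Each $x'\in\overline\Om\cap B_5(x)$ outside the cores is within $1+\gamma'$ of a center $z(x')$, and at distance more than $1+2\gamma'$ from every other center.
\item[(d)] If $z\in B_3(x)$ is a center, the part of $S\cap B_{1+\gamma'}(z)$ outside the boxes has area at least $|\Sbb^n|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Arguing by contradiction, it is enough to verify (a)--(d), with $x=0$ and for large $k$, along a sequence as in Lemma \ref{compactness}. Statement (a) follows from (iii). It implies that the midpoint of a link is at distance at least $3/2$ from any third center in $B_{10}$. So the boxes are disjoint and stay away from the other spheres.

In the limit, the two spheres of a link are the graphs
$$
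t=\pm r_*^{-1}\big(d-\sqrt{1-r_*^2|y|^2}\big),\qquad1\le d\le1+\gamma/2 .
$$
Their heights are at most $\gamma/r_*+4r_*$, and their slopes are at most $3r_*$. Thus (i) and (ii) give (N1) and (N3). A unit sphere has area at most $(1+Cr_*)\omega_n(10r_*)^n$ in any ball of radius $10r_*$. Convergence of the area measures and monotonicity then give (N2).

For two centers that do not form a link, the balls of radius $1+3\gamma'$ around them are disjoint if $6\gamma'<\gamma$. For a link and for large $k$, the intersection of these balls lies within $C\sqrt{\gamma'}$ of the midpoint, hence in the core. Together with (ii), this proves (c). Finally, the boxes cover area at most $Cr_*^n$ of each limit sphere, so (d) follows from (i).
\end{proof}

Let $\mathcal G=\{x\in\RR^{n+1}:\mm(B_R(x))\le\tau\}$. A maximal disjoint family of balls of radius $R$ centered outside $\mathcal G$ has at most $\de\II/\tau$ members. The doubled balls cover the complement of $\mathcal G$ and have bounded overlap. By \eqref{local area},
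\begin{equation}\label{bad}
|\Om\setminus\mathcal G|+|S\setminus\mathcal G|\le C\de\II .
\end{equation}
We call a box \emph{good} if its closure meets $\mathcal G$. Each good box contains an $\eta$-neck. Let $F_1,F_2,\dots\ge0$ be the fluxes of these finitely many necks.

\subsection{Step 2. The total flux}
We claim that
\begin{equation}\label{total flux}
\sum_jF_j\le C\de\II .
\end{equation}
Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. For $x\in\overline\Om$ with $\dist(x,\mathcal G)<3$, define $Y_0(x)=z(x)$ outside the boxes. In a box, define
$$
Y_0(x)=\bar z+\big(1-\phi(y)\chi(t)\big)\big(z(x)-\bar z\big),
$$
which is understood to be $\bar z$ on the core. By Lemma \ref{structure}(c), $z(x)$ is locally constant, so $Y_0$ is smooth and $|DY_0|\le C$.

Let $\psi\colon\RR^{n+1}\to[0,1]$ be smooth, with $|\nabla\psi|\le C$, equal to $1$ where $\dist(\cdot,\mathcal G)\le1$ and to $0$ where $\dist(\cdot,\mathcal G)\ge2$. Set
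$$
Y=\psi Y_0+(1-\psi)x\qquad\text{on }\overline\Om .
$$
Then $|Y-x|\le2$ and $|DY|\le C$. Also $Y=Y_0$ in the good boxes, and $DY=0$ at the points of $\mathcal G\cap\overline\Om$ outside them. By \eqref{first var} and \eqref{normalization},
\begin{equation}\label{virial}
\int_S\diver_SY-n\int_\Om\diver Y=n\int_S(H-1)\,Y\cdot\nu\le C\de\II .
\end{equation}
By \eqref{bad}, the complement of the good boxes contributes at most $C\de\II$, in absolute value, to the left-hand side.

In a good box, $\overline\Om$ minus the core has an upper and a lower component. On them $Y=\bar z\pm d(1-\phi\chi)e$, respectively. Since $\chi=1$ on the neck, the box contributes
$$
-d\,r_*^{n-1}\int\big(a(\nabla v_+)-a(\nabla v_-)\big)\cdot\nabla\phi
$$
to the first integral in \eqref{virial}. The part of the box where $\chi'\ne0$ lies in $\Om$, so the box contributes $2d\,r_*^n\int\phi$ to $\int_\Om\diver Y$. By \eqref{flux} with $\Lambda=r_*$, its total contribution is $d\,r_*^{n-1}F_j$. Since $d\ge1/2$, \eqref{total flux} follows.

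\subsection{Step 3. There is only one sphere}
Define $\Phi\colon S\to\RR^{n+1}$ by $\Phi=Y$ outside the good boxes, and by
$$
\Phi=\bar z+d\,\xi\,e
$$
in each good box, where $\xi$ is the function of Proposition \ref{neck}. The two formulas agree near the boundary of each box, so $\Phi$ is Lipschitz. From \eqref{bad} and \eqref{total flux},
$$
|\Phi-x|\le2,\qquad\int_S|\nabla\Phi|\le C|S\setminus\mathcal G|+C\sum_jF_j\le C\de\II .
$$
By \eqref{poincare} and \eqref{pinching}, there is $x_0$ with $\int_S|\Phi-x_0|\le C\ep\II$. The choice of the origin gives
$$
\II\le\int_S|x-x_0|\le2|S|+C\ep\II .
$$
For small $\ep$ we conclude that $\II\le4|S|$, and so
\begin{equation}\label{concentration}
\int_S|\Phi-x_0|\le C\ep|S|,\qquad\mm(\RR^{n+1})\le C\ep|S| .
\end{equation}
Outside $B_3(x_0)$ we have $|\Phi-x_0|\ge1$. Hence \eqref{local area} and \eqref{concentration} give
$$
|S|\le|S\cap B_3(x_0)|+C\ep|S|\le C+C\ep|S| .
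$$
Thus $|S|\le C$, and both quantities in \eqref{concentration} are at most $C\ep$. In particular $\mathcal G=\RR^{n+1}$ for small $\ep$.

By Lemma \ref{structure}(d), $\Phi$ takes each center as a value on a set of area at least $|\Sbb^n|/2$. If there were two centers, (a) would give $\int_S|\Phi-x_0|\ge|\Sbb^n|/2$, which is false for small $\ep$. So there are no links, and (c) shows that there is exactly one center $z$ and that $\Om\subset B_2(z)$. Since $\mm(\RR^{n+1})\le C\ep$, Lemma \ref{compactness} shows that $S$ is as close as we wish in $C^1$ to $\partial B_1(z)$, once $\ep$ is small in terms of $n$.

\subsection{Step 4. The linear estimate}
This step is known \cite{KM}, and we include the short argument. Move the origin to the barycenter of $\Om$. Then $S=\{(1+\Psi(\omega))\omega\}$, where $\Psi\in C^2(\Sbb^n)$ has small $C^1$ norm. The formula for the mean curvature of a radial graph gives
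$$
|\Delta\Psi+n\Psi|\le n\de+C\|\Psi\|_{C^1}\big(|\Psi|+|\nabla\Psi|+|\nabla^2\Psi|\big).
$$
The barycenter condition $\int(1+\Psi)^{n+2}\omega=0$ gives $|\int\Psi\,\omega|\le C\int\Psi^2$. The kernel of $\Delta+n$ on $\Sbb^n$ consists of the linear functions, so
$$
\|\Psi\|_{W^{2,2n}}\le C\|\Delta\Psi+n\Psi\|_{L^{2n}}+C\Big|\int\Psi\,\omega\Big|\le C\de+C\|\Psi\|_{C^1}\|\Psi\|_{W^{2,2n}} .
$$
We absorb the last term and use Sobolev's embedding to get $\|\Psi\|_{C^1}\le C\de$. This proves \eqref{graph}. Taking $r_i=1+\min\Psi$ and $r_e=1+\max\Psi$, and recalling that $h(S)\le2(n+1)$, we obtain \eqref{main ineq}. \qed

\section{Proof of Corollary \ref{main2}}\label{sec cor}

\begin{lemma}\label{cheeger lower}
If the principal curvatures of $S$ lie in $[-1/\rho,1/\rho]$, then $h(S)\ge c\,\rho^{n-1}/|S|$.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$. Each $x\in S$ has a neighborhood $U_x$ in $S$ that is a graph of slope at most $1$ over the disc of radius $1/10$ in $T_xS$. It contains the intrinsic ball of radius $1/10$ about $x$ and lies in the one of radius $1/5$. Both balls have area between $c$ and $C$. For $E\subset S$ with $|E|\le|S|/2$, Poincar\'e's inequality in a disc gives
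$$
\min\{|U_x\cap E|,|U_x\setminus E|\}\le C\Per(E;U_x).
$$
If $|U_x\cap E|=|U_x|/2$ for some $x$, then $\Per(E)\ge c$. Otherwise, by continuity in $x$ and connectedness, the same term attains the minimum for every $x$. Integrating in $x$ then gives $\Per(E)\ge c|E|$. Since $|S|\ge c$, in both cases $\Per(E)/|E|\ge c/|S|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
The Gauss map sends the set where all principal curvatures are nonnegative onto $\Sbb^n$. Hence $|S|\ge|\Sbb^n|\rho^n$, and \eqref{pinching2} gives $\oscH\le1/\rho$ for small $\ep'$. Since $H$ is positive somewhere, $H\ge-1/\rho$ everywhere. So every principal curvature is at least $-2n/\rho$.

By Lemma \ref{cheeger lower}, \eqref{pinching2} implies \eqref{pinching} if $\ep'$ is small, and Theorem \ref{main} gives \eqref{graph}. It follows that $r^n\le C|S|$ and $r_e-r_i\le Cr^2\oscH$, which proves \eqref{radii2}.
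\end{proof}

\begin{remark}\label{examples}
Let $n\ge2$. Three families show that the results are optimal.

\smallskip
\emph{Ellipsoids.} For the semiaxes $1,\dots,1,1+t$, with $t$ small, we have $\oscH\le Ct$ and $h(S)\ge c$. Any admissible radii satisfy $r_i\le1$ and $r_e\ge1+t$. So \eqref{main ineq} and \eqref{radii2} are attained up to constants.

\smallskip
\emph{Tori.} Let $S$ be the boundary of the tube of radius $\rho$ around a circle of radius $L\ge2\rho$. It has touching balls of radius $\rho$ on both sides, and $|S|=2\pi|\Sbb^{n-1}|L\rho^{n-1}$. One principal curvature is at most $2/L$ in absolute value, and the others equal $1/\rho$. By Lemma \ref{cheeger lower},
$$
\oscH\le C\rho^{n-1}/|S|\le Ch(S).
$$
But $S$ is not diffeomorphic to a sphere, and $r_i/r_e\le1/3$. So \eqref{main ineq} is again attained up to a constant. The thresholds \eqref{pinching} and \eqref{pinching2} are of the right order for every large value of $|S|/\rho^n$.

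\smallskip
\emph{Dumbbells.} Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. For small $\de$ put $k(t)=t+\de\,t^{1-n}\chi(t)$. There is $t_0$, with $\de\le t_0^{n-1}\le2\de$, such that $k(t_0)=1$ and $k<1$ on $(t_0,1)$. Define $f$ by
$$
f(t_0)=0,\qquad\frac{f'}{\sqrt{1+(f')^2}}=k .
$$
Complete the graph of $f(|y|)$ with an upper unit hemisphere, and reflect across $\{x_{n+1}=0\}$. The result is an embedded $C^2$ sphere $S$, which tends to two tangent unit spheres as $\de\to0$. On the graph, the principal curvatures are $k'$ and $k/t$, and
$$
H=1+\frac{\de\,\chi'(t)}{n\,t^{n-1}},\qquad t=|y| .
$$
Thus $\oscH\le C\de$, and the curvatures are bounded by $C/t_0$. Lemma \ref{cheeger lower} and the cut along the waist give $c\de\le h(S)\le C\de$. So the dependence on $h(S)$ in Theorem \ref{main} is optimal even among topological spheres of bounded area and diameter.

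The first nonzero eigenvalue of the Laplacian of this dumbbell satisfies $\lambda_1\ge c\de$. To see this, write the metric as $ds^2+t(s)^2g_{\Sbb^{n-1}}$, with $t\le1$, and separate variables. The modes that are not rotationally invariant have eigenvalue at least $n-1$. For the invariant ones, the weight $t^{n-1}$ lies between $\de$ and $1$ times the weight of a capped unit cylinder of the same, bounded, length. Hence $\oscH/\sqrt{\lambda_1}\to0$, and Theorem \ref{main} is false with $\sqrt{\lambda_1}$ in place of $h(S)$.
\end{remark}

\end{document}
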